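# Multi-Task Stochastic Bilevel Optimization without Strong Convexity: Heterogeneous Tasks Give Single-Level Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-convex stochastic bilevel optimization (SBO) with a population of lower-level problems. Existing theory meets three obstacles: (i) without a strongly convex and unconstrained lower level, the objective can be nonsmooth or discontinuous; (ii) the variance-reduced complexity $O(m/\epsilon^3)$ grows with the number $m$ of tasks; (iii) with noisy gradients alone, $\Omega(1/\epsilon^6)$ calls are needed even for one task. We show that all three disappear when the tasks are heterogeneous, meaning that each lower-level objective contains an unobserved Gaussian linear term. The lower-level problems may be merely convex and constrained, and no Hessian is assumed to exist. First, we prove that the objective is continuously differentiable and equals a smooth single-level stochastic objective up to an exponentially small error. Second, we find an $\epsilon$-stationary point with $\widetilde O(1/\epsilon^3)$ gradient calls when the samples are smooth, and with $\widetilde O(1/\epsilon^4)$ calls under bounded variance. Both exponents are optimal, and neither bound depends on the number of tasks. The price is a polynomial factor in the lower-level dimension and the inverse scale of the Gaussian term. Lastly, we treat non-Gaussian heterogeneity and gradient-dominant objectives.

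## 1 Introduction

We consider the multi-task SBO problem

$$
\begin{aligned}
&\min_{x\in\mathbb R^d}\ F(x)=f_0(x)+\mathbb E_\tau\big[f_\tau(x,y^*_\tau(x))\big], &&\text{(upper)}\\
&y^*_\tau(x)\in\arg\min_{y\in\mathbb R^n}\ g_\tau(x,y)+r_\tau(y). &&\text{(lower)}
\end{aligned}\tag{1}
$$

Here $\tau$ is a random task, $f_\tau=\mathbb E_\xi f_\tau(\cdot\,;\xi)$ and $g_\tau=\mathbb E_\zeta g_\tau(\cdot\,;\zeta)$ are smooth, and $f_0$ is shared by all tasks. The convex function $r_\tau$ encodes constraints or a nonsmooth regularizer.

Guo, Hu, Zhang and Yang [1] showed that SBO with one strongly convex task can be solved at the single-level rate $O(1/\epsilon^3)$. For $m$ tasks they obtained $O(m/\epsilon^3)$. We ask whether the single-level rate can survive with infinitely many tasks and no strong convexity.

In the worst case it cannot. Take one task with $y\in[-1,1]$ and $g=-xy$. If $f=y$, then $F$ is discontinuous. If $f=\frac12y\sin x$ and $f_0=\frac12x^2$, then $F=\frac12x^2+\frac12\sin|x|$, and $|F'|\ge\frac12$ wherever $F'$ exists.

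In these examples the whole population changes its response at the same $x$. We exclude this by assuming that $g_\tau$ contains a term $-\langle z,y\rangle$ with $z\sim\mathcal N(0,\rho^2I)$. In the spirit of smoothed analysis [2], the rest of the task may be adversarial. Our main finding is that **heterogeneity of scale $\rho$ can replace strong convexity of modulus about $\rho/\sqrt n$**, and that it also replaces all smoothness beyond Lipschitz gradients. Throughout,

$$\kappa=\max\{1,\sqrt n/\rho\}.$$

**Table 1.** Complexity of finding an $\epsilon$-stationary point. SC means strongly convex. The first three rows need no random linear term, so they concern a different problem class. The fourth row counts iterations to a $(\delta,\epsilon)$-Goldstein point.

| Method | Tasks | Lower level | Oracle | Random linear term | Complexity |
|---|---|---|---|---|---|
| RSVRB [1] | $m$ | SC, Lipschitz Hessian | smooth samples, Hessians | no | $O(m/\epsilon^3)$ |
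| RT-MLMC [4] | any | SC, Lipschitz Hessian | smooth samples, Hessians | no | $\widetilde O(1/\epsilon^4)$ |
| [6, 7, 8] | 1 | SC, Lipschitz Hessian | noisy gradients | no | $\Theta(1/\epsilon^6)$ |
| [13] | 1 | SC, linear constraints | Hessians | yes | $\widetilde O(1/(\delta\epsilon^4))$ |
| **Theorem 2** | any | convex, constrained | smooth samples, gradients | yes | $\widetilde O(\kappa^6/\epsilon^3)$ |
| **Theorem 3** | any | convex, constrained | noisy gradients | yes | $\widetilde O(\kappa^6/\epsilon^4)$ |

**Related Work.** Hu et al. [3] added parallel speedup to [1], with a total cost still linear in $m$. Multilevel Monte Carlo removes $m$ at the slower rate $\widetilde O(1/\epsilon^4)$ [4]. Penalty methods avoid Hessians [5, 6], and their $1/\epsilon^6$ rate was recently proved optimal [7, 8]. Under smoothness of order $p$, finite differences in the penalty parameter give the optimal exponent $4+2/p$ [8, 9]. All of these results assume strong convexity. For merely convex lower levels, Chen, Xu and Zhang [10] prove that finding small hypergradients is intractable for zero-respecting algorithms. With linear inequality constraints, [11] obtains Goldstein stationarity.

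Random linear terms have been used for smoothing before. When $x$ enters only through the linear coefficient, the averaged response is a convolution and hence smooth [14]. That argument does not cover a general coupling $g(x,y)$. Closest to our setting, Khanduri et al. [12, 13] perturb a strongly convex, linearly constrained lower level. They obtain differentiability, and a rate for Goldstein stationarity of the averaged objective.

Several of our tools are borrowed. Computing the density of a perturbed minimizer from its optimality condition is standard in differential privacy [15, 16] and selective inference [17]. Richardson extrapolation has been applied to regularization [18], to inner sample sizes [19] and to penalties [9]. Well-conditioned integer nodes for it appear in [20]. The outer loops are STORM [21] and multilevel Monte Carlo [22].

**Our Contributions.** The new ingredient is that the law of the lower-level solution is exponentially close, in total variation, to a low-degree polynomial in the lower-level objective. One extrapolation therefore removes the biases of regularization, penalization and sampling together, without higher derivatives of $f$ or $g$.

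This yields a reduction of (1) to a smooth single-level problem (Theorem 1) and the two rates in Table 1 (Theorems 2 and 3). Their exponents are optimal, and a polynomial dependence on $\kappa$ is necessary (Proposition 2). Sufficiently smooth non-Gaussian densities give exponents arbitrarily close to these (Theorem 4). Under gradient dominance we obtain the rate of [1] without the factor $m$ (Theorem 5). To our knowledge, these are the first single-level rates for the true hypergradient with general convex, constrained lower levels.

**Applications & Significance.** The random term arises in at least three ways.

*Populations of followers.* In pricing and toll design, each follower solves a linear or convex program with private preferences. Gaussian preferences give the probit model. Individual responses jump, and the leader cares about their average.

*Private learning.* Objective perturbation adds a Gaussian linear term to a training loss [16]. Tuning hyperparameters for the expected validation loss of such learners has the form (1).

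*Deliberate smoothing.* The term can be added to a single ill-posed problem, as in [12, 13, 14]. Our guarantees then concern the smoothed objective.

## 2 Preliminaries

**Notations.** The symbol $\|\cdot\|$ is the Euclidean or spectral norm, $\mathbb B$ is the closed unit ball of $\mathbb R^n$, and $D$ denotes a Jacobian. Constants $C$ are absolute, and $\widetilde O$ hides powers of $\log(2n\kappa/\epsilon)$. An oracle call is one stochastic gradient or one proximal map of $r_\tau$. All maps are measurable and the expectations defining the problem are finite. Regularity constants are normalized to one, which can be arranged by rescaling $y$ and the objectives.

**Assumption 1.** The function $r_\tau$ is proper, closed and convex, with domain in $\mathbb B$. On $\mathbb R^d\times\mathbb B$, the gradients of $f_0,f_\tau,g_\tau$ are $1$-Lipschitz, $\|\nabla f_\tau\|\le1$, and $g_\tau(x,\cdot)$ is convex.

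**Assumption 2 (heterogeneity).** A task is a pair $\tau=(\theta,z)$, where $\theta$ has an arbitrary law and $z\sim\mathcal N(0,\rho^2I)$ is independent of $\theta$. Moreover,
$$f_\tau=f_\theta,\qquad r_\tau=r_\theta,\qquad g_\tau(x,y)=g_\theta(x,y)-\langle z,y\rangle .$$

The algorithm can draw independent tasks. It accesses them in one of two ways.

**Assumption 3 (smooth samples).**

- Given $\theta$, the samples $\xi,\zeta$ are independent of each other and of $z$, and $g_\tau(x,y;\zeta)=g_\theta(x,y;\zeta)-\langle z,y\rangle$.
- The sample functions satisfy Assumption 1, can be queried repeatedly, and obey $\|\nabla_yg_\theta(x,y;\zeta)-\nabla_yg_\theta(x,y)\|\le1$.
- An unbiased estimate $\nabla f_0(x;\omega)$ with variance at most $1$ can be queried at two points per sample. It satisfies $\mathbb E\|\nabla f_0(x;\omega)-\nabla f_0(x';\omega)\|^2\le\|x-x'\|^2$.

**Assumption 4 (bounded variance).** Each call returns a fresh unbiased estimate of $\nabla f_0$, $\nabla f_\tau$ or $\nabla g_\tau$ at one point, with variance at most $1$.

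**Remark:** The algorithm never observes $z$, and it needs only a lower bound on $\rho$. Any Gaussian term with covariance at least $\rho^2I$ is covered, because the excess can be moved into $\theta$. For fixed $(\theta,x)$, the lower-level solution set is the subdifferential at $z$ of a finite convex function. It is thus a singleton for almost every $z$, so $F$ does not depend on how ties are broken.

Our building block is a regularized version of the penalty function of [5]. An *episode* $\mathcal E$ consists of a task and independent samples $\xi,\zeta_1,\zeta_2,\dots$ from it. For $0<s\le1/16$, $N\ge1$ and $a\in[0,1]$, put
$$
\hat g_N=\frac1N\sum_{k=1}^Ng_\tau(\cdot\,;\zeta_k),\qquad G^a(x,y)=\hat g_N(x,y)+s\|y\|^2+as\,f_\tau(x,y;\xi).
$$
In $y$, the function $G^a$ is $s$-strongly convex and $2$-smooth. Let $y^a$ and $V^a(x)$ be the minimizer and minimum of $G^a(x,\cdot)+r_\tau$, and define
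$$\varphi_{s,N}(x;\mathcal E)=\frac{V^1(x)-V^0(x)}{s}.$$

**Proposition 1.** *Under Assumptions 1 and 3, $\varphi_{s,N}=\int_0^1f_\tau(x,y^a;\xi)\,da$ and*
$$
\nabla\varphi_{s,N}=\nabla_xf_\tau(x,y^1;\xi)+\frac{\nabla_x\hat g_N(x,y^1)-\nabla_x\hat g_N(x,y^0)}{s}.\tag{2}
$$
*This gradient has norm at most $3/s$ and is $(12/s^2)$-Lipschitz in $x$.*

## 3 SBO as a Single-level Problem

**Motivation of the Reduction.** The direct way to use $\varphi_{s,N}$ is to take $s$ and $1/N$ polynomially small in $\epsilon$. This damages the smoothness, the variance and the cost of each sample. We instead keep both parameters inverse-polylogarithmic in $1/\epsilon$ and extrapolate to $(s,1/N)=(0,0)$. For one task the extrapolation can fail, since $\varphi_{s,N}$ need not be smooth in $s$. It succeeds after averaging over tasks.

Set
$$\lambda=\frac1{16\kappa},\qquad N_0=N_0(\lambda)=\left\lceil\frac{32(3+\ln 4n)}{\lambda^2}\right\rceil .$$
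For an integer $K\ge3$ and $j=1,\dots,K$, define
$$
q_j=\Big\lfloor \frac{K^4}{j^2}\Big\rfloor,\qquad s_j=\frac{\lambda K^2}{q_j},\qquad N_j=N_0q_j,\qquad w_j=\prod_{i\ne j}\frac{q_j}{q_j-q_i}.\tag{3}
$$
The single-level surrogate is
$$
\Phi_K(x;\mathcal E)=\sum_{j=1}^Kw_j\,\varphi_{s_j,N_j}(x;\mathcal E),\qquad F_K(x)=f_0(x)+\mathbb E\,\Phi_K(x;\mathcal E).
$$

**Theorem 1.** *Under Assumptions 1 and 2, $F$ is continuously differentiable. If Assumption 3 also holds, then for all $K\ge3$ and all $x$,*
$$
|F_K(x)-F(x)|+\|\nabla F_K(x)-\nabla F(x)\|\le C\kappa K^2\,2^{-K}.\tag{4}
$$
*For every episode, $\nabla\Phi_K(\cdot\,;\mathcal E)$ is bounded by $21K^2/\lambda$ and is $(60K^4/\lambda^2)$-Lipschitz. Without Assumption 3, the same statements hold with the sample functions replaced by $f_\tau$ and $g_\tau$.*

**Remark:** Accuracy $\epsilon$ requires only $K=O(\log(2\kappa/\epsilon))$. Every inner problem then has condition number $\widetilde O(\kappa)$ and uses $\widetilde O(\kappa^2)$ samples. Taking $K$ of order $\log(1/t)$ also shows that
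$$\|\nabla F(x)-\nabla F(x')\|\le C\kappa^2\,t\log^4(1/t),\qquad t=\|x-x'\|\le\tfrac12 .$$
No constraint qualification or strict complementarity is involved. Appendix A contains the proof.

## 4 SBO with Many Convex Lower-level Problems

### 4.1 Algorithm and Convergence

Let $v(x)=\nabla f_0(x;\omega)+\nabla\Phi_K(x;\mathcal E)$. By Theorem 1, this is an unbiased estimate of $\nabla F_K(x)$ with variance at most $\sigma^2$ and mean-square Lipschitz constant $L$, where
$$\sigma=22K^2/\lambda,\qquad L=61K^4/\lambda^2 .$$
Let $\tilde v(x)$ be the same expression with each of the $2K$ minimizers in (2) computed to distance $\gamma$ by the proximal gradient method.

> **Algorithm 1: Extrapolated Variance-Reduced Bilevel Method (EVRB)**
>
> 1. Let $\mathbf d_0$ be the average of $\lceil1/\beta\rceil$ independent copies of $\tilde v(x_0)$.
> 2. For $t=0,\dots,T-1$:
>    - Set $x_{t+1}=x_t-\eta\,\mathbf d_t$.
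>    - Draw a new pair $(\mathcal E,\omega)$ and use it to compute both $\tilde v(x_t)$ and $\tilde v(x_{t+1})$.
>    - Set $\mathbf d_{t+1}=\tilde v(x_{t+1})+(1-\beta)(\mathbf d_t-\tilde v(x_t))$.
> 3. Return $\hat x$ drawn uniformly from $x_0,\dots,x_{T-1}$.

**Differences between EVRB and RSVRB.** RSVRB [1] tracks a solution, a Jacobian and a Hessian for every task, and this tracking causes the factor $m$. EVRB visits each task once and keeps nothing from it. It never estimates an individual $y^*_\tau(x)$ to high accuracy.

**Theorem 2.** *Suppose Assumptions 1–3 hold, $\mathbb EF(x_0)-\inf F\le\Delta$, and $0<\epsilon\le1$. Put $\epsilon'=\epsilon/5$, and let $K\ge3$ be the least integer for which the right side of (4) is at most $\epsilon'$. Choose*
$$
\beta=\frac{\epsilon'^2}{\sigma^2},\qquad \eta=\frac{\sqrt\beta}{3L},\qquad\gamma=\frac{\beta\epsilon'}{2\sigma},\qquad T=\left\lceil\frac{\Delta+2\epsilon'}{\eta\epsilon'^2}+\frac1\beta\right\rceil .
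$$
*Then EVRB achieves $\mathbb E\|\nabla F(\hat x)\|^2\le\epsilon^2$ with $\widetilde O\big(\kappa^6(\Delta+\epsilon)/\epsilon^3\big)$ oracle calls.*

**Remark:** The method draws $\widetilde O(\kappa^3(\Delta+\epsilon)/\epsilon^3)$ tasks and only $\widetilde O(\kappa^2)$ data points from each. The data needed per task thus grow polylogarithmically in $1/\epsilon$. Appendix B contains the proof.

When samples cannot be reused, we run gradient descent on $F_K$ with a multilevel estimate of its gradient. The method is given in Appendix C.

**Theorem 3.** *Suppose Assumptions 1, 2 and 4 hold, $F(x_0)-\inf F\le\Delta$, and $0<\epsilon\le1$. Then a point with $\mathbb E\|\nabla F(\hat x)\|^2\le\epsilon^2$ can be found with $\widetilde O\big(\kappa^6(\Delta+\epsilon)/\epsilon^4\big)$ oracle calls.*

**Remark:** This is consistent with the $\Omega(1/\epsilon^6)$ bounds of [7, 8], whose instances have no random linear term.

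### 4.2 Optimality and Non-Gaussian Heterogeneity

**Proposition 2.** *Let $\Delta=1$ and let $\epsilon$ be sufficiently small.*

*(a) For $\kappa=1$ and $d$ large enough, every algorithm needs $\Omega(1/\epsilon^3)$ calls in the setting of Theorem 2, and $\Omega(1/\epsilon^4)$ calls in the setting of Theorem 3.*

*(b) For $d=n=1$ and $\rho\le1$, every algorithm needs $\Omega(\kappa^2/\epsilon^2)$ calls in either setting.*

The next result covers, for example, smooth perturbations with compact support. We write $\operatorname{Lap}$ for the distributional Laplacian.

**Theorem 4.** *In Assumption 2, replace the Gaussian law by any density $p$ with $\|\operatorname{Lap}^kp\|_{L^1}\le S$ for some integer $k\ge1$. Then $F$ is still continuously differentiable. For suitable $\lambda$ and $K$, the guarantees of Theorems 2 and 3 hold with*
$$\widetilde O\big(\epsilon^{-3-6/(2k-1)}\big)\qquad\text{and}\qquad\widetilde O\big(\epsilon^{-4-6/(2k-1)}\big)$$
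*calls respectively, with constants depending on $n,k,S,\Delta$.*

Both statements are proved in Appendix D.

## 5 Faster Rates under Gradient Dominance

Suppose that $\mu(F(x)-\inf F)\le\|\nabla F(x)\|^2$ for all $x$. By decreasing $\mu$ we may assume $\mu\Delta\le1$. As in [1], we restart the algorithm. Stage $i\ge1$ runs EVRB from the previous output, with gap bound $2^{1-i}\Delta$ and accuracy $(2^{-i}\mu\Delta)^{1/2}$.

**Theorem 5.** *Suppose in addition that Assumptions 1–3 hold, $F(x_0)-\inf F\le\Delta$, and $0<\epsilon<\Delta$. After $\lceil\log_2(\Delta/\epsilon)\rceil$ stages, the output satisfies $\mathbb EF(\hat x)-\inf F\le\epsilon$. Up to powers of $\log(2n\kappa/(\mu\epsilon))$, the number of calls is*
$$O\left(\kappa^6\Big(\frac1{\mu^{3/2}\epsilon^{1/2}}+\frac1{\mu\epsilon}\Big)\right).$$

**Remark:** The corresponding bound in [1] is $m$ times the expression in parentheses, and it requires strongly convex lower levels.

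## 6 Proof Sketch

We outline the proof of Theorem 1. The lemmas below are proved in Appendix E. The first says that the extrapolation is stable.

**Lemma 1.** *The quantities in (3) satisfy $\lambda j^2/K^2\le s_j\le\lambda$ and $|w_j|\le4$. For every bivariate polynomial $P$ of total degree less than $K$,*
$$\sum_jw_jP(s_j,1/N_j)=P(0,0).$$

Next fix $\theta$ and $x$, and let $p$ be the density of $z$. For a convex $G$ with Lipschitz gradient on $\mathbb B$, let $y_G(z)$ minimize $G+r_\theta-\langle z,\cdot\rangle$. We describe all these solutions through one reference problem:
$$G_{\rm ref}(y)=g_\theta(x,y)+\lambda\|y\|^2,\qquad \pi=y_{G_{\rm ref}} .$$
The map $\pi:\mathbb R^n\to\mathbb B$ is the gradient of a convex function and is $1/(2\lambda)$-Lipschitz.

**Lemma 2.** *Let $b=(\nabla G-\nabla G_{\rm ref})\circ\pi$. For every bounded measurable $h$,*
$$
\mathbb E_z\,h(y_G(z))=\int_{\mathbb R^n}h(\pi(u))\;p(u+b(u))\,\det(I+Db(u))\,du .
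$$

The constraints enter only through $\pi$, which does not depend on $G$. The dependence on $G$ passes through a Gaussian density and a determinant, both of which are entire functions. In particular, no inverse Hessian appears.

Let $\Psi_u(b,J)$ be the sum of the Taylor coefficients of orders $0,\dots,K-1$ of the function $t\mapsto p(u+tb)\det(I+tJ)$. It is a polynomial of degree less than $K$ in $(b,J)$.

**Lemma 3.** *For each $R>0$ there is a function $M_R\ge0$ with*
$$\int M_R(u)\,du\le\exp\big(4R\sqrt n/\rho+16R^2/\rho^2\big)$$
*and the following property. If $D\pi(u)$ exists, $\|b\|\le R$, and $J=A\,D\pi(u)$ with $\|A\|\le R$, then*
$$|p(u+b)\det(I+J)-\Psi_u(b,J)|\le2^{1-K}M_R(u).$$

The integral is bounded by a constant when $R\le\rho/\sqrt n$, which explains the definition of $\kappa$. Finally, the expectation of a polynomial in a sample mean is a polynomial in $1/N$. This leads to the last lemma.

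**Lemma 4.** *Under Assumptions 1–3, let $\delta=16\cdot2^{-K}$. For every $x$ there are bivariate polynomials $P_x$ (real-valued) and $Q_x$ ($\mathbb R^d$-valued), of total degree less than $K$, such that for all $0<s\le\lambda$ and $N\ge N_0(\lambda)$,*
$$
\begin{aligned}
|\mathbb E\varphi_{s,N}(x)-P_x(s,1/N)|&\le\delta,\\
|F(x)-f_0(x)-P_x(0,0)|&\le\delta,\\
\|\mathbb E\nabla\varphi_{s,N}(x)-Q_x(s,1/N)\|&\le3\delta/s .
\end{aligned}\tag{5}
$$

Lemmas 1 and 4 show that $F_K\to F$ and that the gradients converge uniformly. We thereby obtain the differentiability of $F$ without ever differentiating $y^*_\tau$.

## 7 Conclusions

For heterogeneous tasks, SBO with convex and constrained lower levels has the same accuracy exponents as single-level stochastic optimization. The guarantee concerns the population objective. This restriction is needed, since an average over finitely many fixed tasks can be discontinuous.

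We do not claim that the factor $\kappa^6$ is optimal. The analysis also requires that the feasible set not depend on $x$, and that the upper-level loss depend on $z$ only through $y$. Relaxing these two conditions is a natural next step.

## References

[1] Z. Guo, Q. Hu, L. Zhang, T. Yang. Randomized stochastic variance-reduced methods for multi-task stochastic bilevel optimization. arXiv:2105.02266, 2021.

[2] D. Spielman, S.-H. Teng. Smoothed analysis of algorithms. *J. ACM*, 2004.

[3] Q. Hu, Z.-H. Qiu, Z. Guo, L. Zhang, T. Yang. Blockwise stochastic variance-reduced methods with parallel speedup for multi-block bilevel optimization. *ICML*, 2023.

[4] Y. Hu, J. Wang, Y. Xie, A. Krause, D. Kuhn. Contextual stochastic bilevel optimization. *NeurIPS*, 2023.

[5] J. Kwon, D. Kwon, S. Wright, R. Nowak. A fully first-order method for stochastic bilevel optimization. *ICML*, 2023.

[6] L. Chen, Y. Ma, J. Zhang. Near-optimal nonconvex-strongly-convex bilevel optimization with fully first-order oracles. *JMLR*, 2025.

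[7] Z. Gu, Q. Wu, J. Yang. An $\Omega(\kappa_y^8\epsilon^{-6})$ lower bound for stochastic NC-SC bilevel optimization with first-order oracles. arXiv:2609.21905, 2026.

[8] L. Pan, J. Yang. Optimal stochastic bilevel optimization with first-order oracles. arXiv:2610.01843, 2026.

[9] L. Chen, J. Li, J. Zhang. Faster gradient methods for highly-smooth stochastic bilevel optimization. Preprint, 2025.

[10] L. Chen, J. Xu, J. Zhang. On finding small hyper-gradients in bilevel optimization: Hardness results and improved analysis. *COLT*, 2024.

[11] G. Kornowski, S. Padmanabhan, K. Wang, Z. Zhang, S. Sra. First-order methods for linearly constrained bilevel optimization. *NeurIPS*, 2024.

[12] P. Khanduri et al. Linearly constrained bilevel optimization: A smoothed implicit gradient approach. *ICML*, 2023.

[13] P. Khanduri et al. A doubly stochastically perturbed algorithm for linearly constrained bilevel optimization. Preprint, 2025.

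[14] Q. Berthet et al. Learning with differentiable perturbed optimizers. *NeurIPS*, 2020.

[15] K. Chaudhuri, C. Monteleoni, A. Sarwate. Differentially private empirical risk minimization. *JMLR*, 2011.

[16] D. Kifer, A. Smith, A. Thakurta. Private convex empirical risk minimization and high-dimensional regression. *COLT*, 2012.

[17] X. Tian Harris, S. Panigrahi, J. Markovic, N. Bi, J. Taylor. Selective sampling after solving a convex problem. Preprint, 2016.

[18] F. Bach. On the effectiveness of Richardson extrapolation in data science. *SIAM J. Math. Data Sci.*, 2021.

[19] L. He, S. Kasiviswanathan. Debiasing conditional stochastic optimization. *NeurIPS*, 2023.

[20] G. H. Low, V. Kliuchnikov, N. Wiebe. Well-conditioned multiproduct Hamiltonian simulation. Preprint, 2019.

[21] A. Cutkosky, F. Orabona. Momentum-based variance reduction in non-convex SGD. *NeurIPS*, 2019.

[22] M. Giles. Multilevel Monte Carlo path simulation. *Oper. Res.*, 2008.

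[23] Y. Arjevani, Y. Carmon, J. Duchi, D. Foster, N. Srebro, B. Woodworth. Lower bounds for non-convex stochastic optimization. *Math. Program.*, 2023.

[24] J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*, 2012.

# Appendix

## A Proof of Theorem 1

Exact functions are a special case of sample functions, and the oracle for $f_0$ plays no role here. It therefore suffices to work under Assumption 3.

By Lemma 1,
$$
\sum_j\frac{|w_j|}{s_j}\le\frac{7K^2}{\lambda},\qquad\sum_j\frac{|w_j|}{s_j^2}\le\frac{5K^4}{\lambda^2}.\tag{6}
$$
Together with Proposition 1, this gives the stated bounds on $\nabla\Phi_K$. By dominated convergence, $F_K$ is continuously differentiable and $\nabla F_K=\nabla f_0+\mathbb E\nabla\Phi_K$.

Write $F_{\lambda,K}$ to display both parameters. Suppose (5) holds for a triple $(\lambda,K,\delta)$, and let $\lambda'\le\lambda$ and $K'\ge K$. The nodes built from $(\lambda',K')$ lie in the range where (5) applies. By Lemma 1, their weights reproduce $P_x(0,0)$ and $Q_x(0,0)$. Hence
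$$
|F_{\lambda',K'}(x)-F(x)|\le(4K'+1)\delta,\qquad\|\nabla F_{\lambda',K'}(x)-\nabla f_0(x)-Q_x(0,0)\|\le\frac{21K'^2\delta}{\lambda'}.
$$
Applying these bounds to both $(\lambda,K)$ and $(\lambda',K')$ gives, uniformly in $x$,
$$
|F_{\lambda,K}-F|\le5K\delta,\qquad\|\nabla F_{\lambda',K'}-\nabla F_{\lambda,K}\|\le\frac{42K'^2\delta}{\lambda'}.\tag{7}
$$

Now use Lemma 4 with $\lambda'=\lambda$ and $K'=2K$. It gives
$$|F_K-F|\le80K2^{-K},\qquad\|\nabla F_{2K}-\nabla F_K\|\le C\kappa K^22^{-K}.$$
For $K\ge3$, doubling $K$ at least halves $K^22^{-K}$. So along $K,2K,4K,\dots$ the gradients converge uniformly and the values converge to $F$. It follows that $F$ is continuously differentiable and that $\nabla F$ is the limit of these gradients. Summing the geometric series proves (4). ∎

## B Convergence Analysis of Theorem 2

**Inner problems.** The proximal gradient method with step $1/2$, started at $0$, contracts the distance to $y^a$ by the factor $1-s_j/2$ per step. Each step costs $O(N_j)$ calls. One evaluation of $\tilde v$ therefore costs
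$$
O\Big(\log\frac1\gamma\sum_j\frac{N_j}{s_j}\Big)=O\Big(\frac{N_0K^6}{\lambda}\log\frac1\gamma\Big)=\widetilde O(\kappa^3).
$$
By (2) and (6), $\|\tilde v-v\|\le\sum_j3\gamma|w_j|/s_j\le\sigma\gamma=\beta\epsilon'/2$.

**Estimation error.** Define $\bar{\mathbf d}_t$ by the same recursion as $\mathbf d_t$, with the same iterates and episodes, but with $v$ in place of $\tilde v$. Then
$$\|\mathbf d_{t+1}-\bar{\mathbf d}_{t+1}\|\le(1-\beta)\|\mathbf d_t-\bar{\mathbf d}_t\|+\beta\epsilon',$$
so $\|\mathbf d_t-\bar{\mathbf d}_t\|\le\epsilon'$ for all $t$.

Put $E_t=\bar{\mathbf d}_t-\nabla F_K(x_t)$ and $v^\circ=v-\nabla F_K$. Then
$$
E_{t+1}=(1-\beta)E_t+\beta v^\circ(x_{t+1})+(1-\beta)\big(v^\circ(x_{t+1})-v^\circ(x_t)\big).
$$
The last two terms have mean zero given the past. Thus $e_t=\mathbb E\|E_t\|^2$ satisfies $e_0\le\epsilon'^2$ and
$$e_{t+1}\le(1-\beta)e_t+2\beta^2\sigma^2+2L^2\eta^2\,\mathbb E\|\mathbf d_t\|^2 .$$
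Sum over $t$, and use $T\ge1/\beta$ and $L^2\eta^2=\beta/9$. This gives
$$
\sum_{t<T}e_t\le3T\epsilon'^2+\frac29\sum_{t<T}\mathbb E\|\mathbf d_t\|^2.\tag{8}
$$

**Descent.** Since $F_K$ is $L$-smooth and $\eta L\le1/2$,
$$
F_K(x_{t+1})\le F_K(x_t)-\frac\eta2\|\nabla F_K(x_t)\|^2+\frac\eta2\|\mathbf d_t-\nabla F_K(x_t)\|^2-\frac\eta4\|\mathbf d_t\|^2.\tag{9}
$$
By (4), the expected initial gap of $F_K$ is at most $\Delta+2\epsilon'$. Also $\mathbb E\|\mathbf d_t-\nabla F_K(x_t)\|^2\le2e_t+2\epsilon'^2$. Sum (9) and insert (8). Because $4/9\le1/2$, the terms in $\|\mathbf d_t\|^2$ can be dropped, which leaves
$$
\mathbb E\|\nabla F_K(\hat x)\|^2\le\frac{2(\Delta+2\epsilon')}{\eta T}+8\epsilon'^2\le10\epsilon'^2 .
$$
By (4) again, $\mathbb E\|\nabla F(\hat x)\|^2\le22\epsilon'^2\le\epsilon^2$.

The algorithm evaluates $\tilde v$ a total of $O(T)$ times, and $T=O(L\sigma(\Delta+\epsilon)/\epsilon^3)$. Since $L\sigma=\widetilde O(\kappa^3)$, the complexity bound follows. ∎

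## C Convergence Analysis of Theorem 3

Take $\epsilon'$ and $K$ as in Theorem 2, and build $\Phi_K$ from the exact functions $f_\tau,g_\tau$.

**Inner problems.** Fix a task, a point $x$, a node $s=s_j$ and $a\in\{0,1\}$. Two calls give an unbiased estimate of $\nabla G^a$ with variance at most $4$. Run the proximal stochastic gradient method from $y_0=0$, with steps
$$\eta_t=\frac{2}{s(t+t_0)}\le\frac12,\qquad t_0=\frac4s .$$
The proximal map is nonexpansive, and $y^a$ is a fixed point of the exact step. Therefore
$$\mathbb E\|y_{t+1}-y^a\|^2\le(1-\eta_ts)\,\mathbb E\|y_t-y^a\|^2+4\eta_t^2 .$$
Induction gives $\mathbb E\|y_t-y^a\|^2\le16/(s^2(t+t_0))$.

Stop at $t=2^\ell$ and average $2^\ell$ fresh estimates of $\nabla_xG^a(x,y_t)$. The result estimates $\nabla V^a(x)$ with root-mean-square error at most $C2^{-\ell/2}/s$.

Combine these estimates with the weights $\pm w_j/s_j$, and add an average of $2^\ell$ estimates of $\nabla f_0(x)$. Call the result $U_\ell$. It costs $O(K2^\ell)$ calls. Put $U_\infty=\nabla f_0(x)+\nabla\Phi_K(x;\tau)$. By (6) and Theorem 1, there is $\sigma_1=O(\kappa^2K^4)$ such that
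$$
\mathbb E\|U_\ell-U_\infty\|^2\le\sigma_1^22^{-\ell},\qquad\operatorname{Var}(U_\infty)\le\sigma_1^2,\qquad\mathbb EU_\infty=\nabla F_K(x).
$$

**Multilevel estimate.** Put $U_{-1}=0$. For each $\ell=0,\dots,\bar\ell$, average $2^{\bar\ell-\ell}$ independent copies of $U_\ell-U_{\ell-1}$. Each copy uses one new task for both of its terms. Let $\mathbf d$ be the sum of these averages.

We have $\mathbb E\mathbf d=\mathbb EU_{\bar\ell}$ and $\operatorname{Var}(U_\ell-U_{\ell-1})\le6\sigma_1^22^{-\ell}$. Consequently,
$$\mathbb E\|\mathbf d-\nabla F_K(x)\|^2\le(6\bar\ell+7)\,\sigma_1^22^{-\bar\ell}.$$
Choose the least $\bar\ell$ for which the right side is at most $\epsilon'^2$. Computing $\mathbf d$ then costs $O(K\bar\ell2^{\bar\ell})=\widetilde O(\kappa^4/\epsilon^2)$ calls.

**Descent.** Take $T=\lceil4L(\Delta+2\epsilon')/\epsilon'^2\rceil$ steps $x_{t+1}=x_t-\mathbf d_t/(2L)$, with a new estimate at each step. Let $\hat x$ be uniform among $x_0,\dots,x_{T-1}$. By (9), $\mathbb E\|\nabla F_K(\hat x)\|^2\le2\epsilon'^2$, and (4) gives $\mathbb E\|\nabla F(\hat x)\|^2\le\epsilon^2$. Since $L=\widetilde O(\kappa^2)$, the total cost is as claimed. ∎

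## D Proofs of Proposition 2 and Theorems 4 and 5

### D.1 Proof of Proposition 2

(a) Take $f_\theta=g_\theta=0$, so that $F=f_0$. We use the main theorem of [23], for $1$-smooth functions with gap $1$ and gradient variance $1$ in sufficiently high dimension. It states that every randomized algorithm needs $\Omega(1/\epsilon^4)$ calls to reach $\mathbb E\|\nabla f_0\|\le\epsilon$. It also gives $\Omega(1/\epsilon^3)$ for mean-square smooth oracles queried at two points per sample.

(b) Let $r_\tau$ be the indicator of $[-1,1]$, and take
$$f_0=\tfrac12x^2,\qquad f_\tau=\tfrac12y\sin x,\qquad g_\tau(x,y;\zeta)=-(\zeta+z)y .$$
Here $\zeta\in\{\pm\frac12\}$ has mean $+\nu$ in one instance and $-\nu$ in the other. Choose $\nu=\Theta(\rho\epsilon)$ so that $\mathbb E\operatorname{sign}(\nu+z)=6\epsilon$. The two objectives satisfy
$$F_\pm'(x)=x\pm3\epsilon\cos x .$$
Thus $F_+'\ge3\epsilon$ for $x\ge0$, and $F_-'\le-3\epsilon$ for $x\le0$. If $\mathbb E|F'(\hat x)|^2\le\epsilon^2$ in both instances, then the sign of $\hat x$ identifies the instance with probability at least $8/9$.

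Each call reveals at most one new $\zeta$, and the two laws of $\zeta$ have relative entropy $O(\nu^2)$. By Pinsker's inequality, $\Omega(\nu^{-2})=\Omega(\kappa^2/\epsilon^2)$ calls are needed. ∎

### D.2 Proof of Theorem 4

Let $\rho\in(0,1]$ now be a free parameter, and set
$$\lambda=\frac{\rho}{16\sqrt n},\qquad K=\lceil2k\log_2(1/\rho)\rceil+3 .$$
Let $H_t$ denote convolution with $\mathcal N(0,tI)$. It is a contraction on $L^1$, and $I-H_t=-\frac12\int_0^tH_{t'}\operatorname{Lap}\,dt'$. Hence
$$
p=\sum_{i=1}^k(-1)^{i+1}\binom ki H_{i\rho^2}\,p+(I-H_{\rho^2})^kp,\qquad\|(I-H_{\rho^2})^kp\|_{L^1}\le S\rho^{2k}.
$$
Each $H_{i\rho^2}p$ is the law of an $\mathcal N(0,\rho^2I)$ vector plus an independent vector. The latter can be moved into $\theta$, so Lemma 4 applies to each of these laws.

The three quantities approximated in (5) are linear in the law of $z$. After subtracting $\mathbb Ef_\theta(x,0)$ from the first two, their integrands are bounded by $1$, $1$ and $3/s$. The coefficients in the sum above add up to $1$, and their absolute values add up to less than $2^k$. Combining the polynomials with these coefficients shows that (5) holds for $p$ with
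$$\delta=16\cdot2^{k-K}+S\rho^{2k}=O(\rho^{2k}).$$

Apply (7) along the sequence $\rho,\rho/2,\rho/4,\dots$. As in Appendix A, $F$ is continuously differentiable, and the left side of (4) is $O(\rho^{2k-1}\log^2(2/\rho))$. This is at most $\epsilon'$ for some $\rho$ with $1/\rho=\widetilde O(\epsilon^{-1/(2k-1)})$.

Appendices B and C use Assumption 2 only through this approximation bound. They therefore apply with $\kappa=\sqrt n/\rho$, which gives the stated exponents. ∎

### D.3 Proof of Theorem 5

Put $\Delta_i=2^{-i}\Delta$. Suppose stage $i$ starts with expected gap at most $2\Delta_i$. Theorem 2 gives $\mathbb E\|\nabla F\|^2\le\mu\Delta_i$ at its output. By gradient dominance, the expected gap is then at most $\Delta_i$, which completes the induction.

Up to logarithms, stage $i$ costs $O\big(\kappa^6(\mu^{-3/2}\Delta_i^{-1/2}+\mu^{-1}\Delta_i^{-1})\big)$ calls. Summing these geometric sequences proves the theorem. ∎

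## E Proofs of Proposition 1 and the Lemmas

### E.1 Proof of Proposition 1

The map $\nabla_yG^a$ is $2$-Lipschitz in $x$ and Lipschitz in $a$. By $s$-strong convexity, $y^a$ is $(2/s)$-Lipschitz in $x$ and continuous in $a$. The envelope theorem gives
$$\partial_aV^a=s\,f_\tau(x,y^a;\xi),\qquad\nabla V^a=\nabla_xG^a(x,y^a),$$
and both formulas follow.

Since $\|y^1-y^0\|\le2$, the norm of (2) is at most $1+2/s\le3/s$. Since $\nabla_xG^a$ is jointly $2$-Lipschitz, each $\nabla V^a$ has Lipschitz constant at most $2(1+2/s)\le6/s$. This gives the constant $12/s^2$. ∎

### E.2 Proof of Lemma 1

Let $\alpha_j=K^4/j^2$. Then $K^2\le q_j\le\alpha_j$, which gives the bounds on $s_j$.

For $i\ne j$ we have $|\alpha_i-\alpha_j|\ge2K$. So the $q_j$ are distinct, and $|q_i-q_j|\ge(1-\frac1{2K})|\alpha_i-\alpha_j|$. Since $(1-\frac1{2K})^{K-1}\ge\frac12$,
$$
|w_j|\le2\prod_{i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{4\,(K!)^2}{(K-j)!\,(K+j)!}\le4 .
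$$

The points $(s_j,1/N_j)$ lie on a line through the origin. On that line $P$ is a polynomial in $s$ of degree less than $K$. Finally, $w_j=\prod_{i\ne j}s_i/(s_i-s_j)$ is the Lagrange weight for evaluation at $s=0$. ∎

### E.3 Proof of Lemma 2

Put $\Gamma=G-G_{\rm ref}$. We have $y=\pi(u)$ exactly when $u-\nabla G_{\rm ref}(y)\in\partial r_\theta(y)$. Similarly, $y$ minimizes $G+r_\theta-\langle z,\cdot\rangle$ exactly when $z-\nabla G(y)\in\partial r_\theta(y)$.

It follows that $u\mapsto\pi(u)$ is a bijection from the solutions of $u+b(u)=z$ onto these minimizers, with inverse $y\mapsto z-\nabla\Gamma(y)$. For almost every $z$ the minimizer is unique, so there is exactly one such $u$. The area formula for the Lipschitz map $u\mapsto u+b(u)$ now gives the claimed identity with $|\det(I+Db)|$ in place of the determinant.

It remains to check the sign. For $0\le t<1$, the function $G_t=(1-t)G_{\rm ref}+tG$ is strongly convex. By the correspondence above, $u\mapsto u+tb(u)$ has the Lipschitz inverse $z\mapsto z-t\nabla\Gamma(y_{G_t}(z))$. So $I+tDb(u)$ is nonsingular wherever $Db(u)$ exists. Its determinant equals $1$ at $t=0$, and by continuity it is nonnegative at $t=1$. ∎

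### E.4 Proof of Lemma 3

Let $t$ be complex with $|t|\le2$. The matrix $D\pi(u)$ is symmetric and positive semidefinite. Let its eigenvalues be $\nu_i$. In an orthonormal eigenbasis, the $i$-th column of $I+tA\,D\pi(u)$ has norm at most $1+2R\nu_i$. Hadamard's inequality gives
$$|\det(I+tJ)|\le\det(I+2R\,D\pi(u)).$$

Put $u'=u+2R\pi(u)$. The complex vector $u+tb-u'$ has norm at most $4R$. Expanding the Gaussian exponent around $u'$ gives
$$|p(u+tb)|\le p(u')\exp\big((4R\|u'\|+8R^2)/\rho^2\big).$$

Define $M_R(u)$ as the product of these two upper bounds. By Cauchy's estimate, the Taylor coefficient of order $k$ has modulus at most $2^{-k}M_R(u)$. Summing over $k\ge K$ proves the pointwise claim.

The map $u\mapsto u'$ is the identity plus a monotone Lipschitz map, so it is a bi-Lipschitz bijection. Its Jacobian determinant is exactly the determinant appearing in $M_R$. Changing variables,
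$$
\int M_R(u)\,du=e^{8R^2/\rho^2}\,\mathbb E\,e^{4R\|z\|/\rho^2}.
$$
Gaussian concentration gives $\mathbb Ee^{c\|z\|/\rho}\le e^{c\sqrt n+c^2/2}$ for $c\ge0$. Taking $c=4R/\rho$ finishes the proof. ∎

### E.5 Proof of Lemma 4

Fix $x$, $\theta$, $\xi$ and $a$. Given the samples $\zeta_k$, the vector $z$ is still $\mathcal N(0,\rho^2I)$, and $y^a=y_G(z)$ for
$$G(y)=\frac1N\sum_{k=1}^Ng_\theta(x,y;\zeta_k)+s\|y\|^2+as\,f_\theta(x,y;\xi).$$
The map $b$ of Lemma 2 is $b=\frac1N\sum_ke_{\zeta_k}+c$, where
$$
\begin{aligned}
e_\zeta(u)&=\nabla_yg_\theta(x,\pi(u);\zeta)-\nabla_yg_\theta(x,\pi(u)),\\
c(u)&=2(s-\lambda)\pi(u)+as\,\nabla_yf_\theta(x,\pi(u);\xi).
\end{aligned}
$$

**Step 1: the size of $(b,Db)$.** By the theorems of Rademacher and Fubini, for almost every $u$ all these maps are almost surely differentiable at $u$. Fix such a $u$.

Since $\|e_\zeta(u)-e_\zeta(u')\|\le2\|\pi(u)-\pi(u')\|$, we have $\|De_\zeta(u)w\|\le2\|D\pi(u)w\|$ for every vector $w$. Using the pseudoinverse, it follows that
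$$De_\zeta=A_\zeta\,D\pi,\qquad A_\zeta:=De_\zeta\,(D\pi)^+,\qquad\|A_\zeta\|\le2 .$$
Also $\|e_\zeta\|\le1$ and $\mathbb Ee_\zeta\equiv0$. Dominated convergence then gives $\mathbb EA_\zeta=0$. In the same way, $\|c\|\le2\lambda$ and $Dc=A\,D\pi$ for some $A$ with $\|A\|\le2\lambda$.

Let $X$ be the larger of $\|\frac1N\sum_ke_{\zeta_k}(u)\|$ and $\|\frac1N\sum_kA_{\zeta_k}\|$. We use the matrix Hoeffding inequality [24, Theorem 1.3, applied to the self-adjoint dilation]. It states that the average of $N$ independent centered $n_1\times n_2$ matrices of norm at most $2$ has norm above $t$ with probability at most $(n_1+n_2)e^{-Nt^2/32}$. For $N\ge N_0$ and integers $i\ge1$, this gives
$$\Pr(X>i\lambda)\le4n\,e^{-Ni^2\lambda^2/32}\le e^{-3i^2}.$$

**Step 2: the truncation error.** Let $i^*$ be the least positive integer with $2\lambda+X\le4i^*\lambda$. Lemma 3 applies at $u$ with $R=4i^*\lambda$. For $i\ge2$, the event $i^*=i$ implies $X>(4i-6)\lambda\ge i\lambda$, so it has probability at most $e^{-3i^2}$.

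Since $16\lambda\le\rho/\sqrt n$, Lemma 3 also gives $\int M_{4i\lambda}\le e^{i+i^2}\le e^{2i^2}$. The functions $M_R$ do not depend on the samples. Therefore
$$
\mathbb E_\zeta\int\big|p(u+b)\det(I+Db)-\Psi_u(b,Db)\big|\,du\le2^{1-K}\Big(e^2+\sum_{i\ge2}e^{-i^2}\Big)\le\delta .
$$
Let $h$ be a function on $\mathbb B$ that may depend on the samples but not on $z$, with $\|h\|\le B$ for a constant $B$. By Lemma 2,
$$
\Big\|\mathbb E_{\zeta,z}\,h(y^a)-\int\mathbb E_\zeta\big[h(\pi(u))\,\Psi_u(b,Db)\big]\,du\Big\|\le B\delta.\tag{10}
$$
The same bound holds for the unregularized objective $G=g_\theta(x,\cdot)$, with $y^*_\tau(x)$ in place of $y^a$. In that case $b=-2\lambda\pi$ and $i^*=1$.

**Step 3: polynomial dependence on $(s,1/N)$.** Let $\bar Z_N$ be the average of $N$ independent copies of a bounded random vector $Z$. Let $Z'$ be a fixed vector and let $\psi$ be a polynomial of degree at most $k$. We claim that $\mathbb E\psi(\bar Z_N+sZ')$ is a polynomial in $(s,1/N)$ of total degree at most $k$, whose value at $(0,0)$ is $\psi(\mathbb EZ)$.

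Expand $\psi$ into terms of the form $s^j$ times a product of $i\le k-j$ coordinates of $\bar Z_N$. In each product, group the tuples of sample indices by their pattern of equalities. A pattern with $l$ distinct indices contributes a fixed moment times
$$\frac{N(N-1)\cdots(N-l+1)}{N^i}.$$
This is a polynomial of degree at most $i$ in $1/N$. Its constant term is $1$ if $l=i$ and $0$ otherwise. The claim follows.

At our fixed $u$, the pair $(b,Db)$ has the form $\bar Z_N+sZ'$, with $\mathbb EZ=-2\lambda(\pi,D\pi)$. In the two applications below, the coefficients of the resulting polynomials are bounded by $p(u)$ times a polynomial in $\|u\|$, uniformly in $\theta,\xi,a$. We may therefore integrate them over $u,\theta,\xi,a$.

**Step 4: values.** Take $h(y)=f_\theta(x,y;\xi)-f_\theta(x,0;\xi)$, for which $B=1$. By Step 3, the integral in (10) is a polynomial in $(s,1/N)$ of degree less than $K$. Average it over $\theta$, $\xi$ and $a\in[0,1]$, add $\mathbb Ef_\theta(x,0)$, and call the result $P_x$.

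The integral formula of Proposition 1 gives the first line of (5). At $(0,0)$, the polynomial equals the approximation in (10) for $G=g_\theta(x,\cdot)$. This gives the second line.

**Step 5: gradients.** For $a\in\{0,1\}$, take
$$h^a(y)=\nabla_x\hat g_N(x,y)-\nabla_x\hat g_N(x,0)+as\,\nabla_xf_\theta(x,y;\xi).$$
These functions do not depend on $z$, and $\|h^0\|\le1$, $\|h^1\|\le2$. By (2),
$$s\nabla\varphi_{s,N}=h^1(y^1)-h^0(y^0).$$

The triple $(h^a\circ\pi,b,Db)$ again has the form $\bar Z_N+sZ'$. So for each $a$, the integral in (10) is a polynomial in $(s,1/N)$ of degree at most $K$. The two polynomials coincide at $s=0$, because $a$ enters only through the product $as$. Their difference, averaged over $\theta$ and $\xi$, thus equals $s\,Q_x(s,1/N)$ for a polynomial $Q_x$ of degree less than $K$. By (10),
$$\|s\,\mathbb E\nabla\varphi_{s,N}(x)-s\,Q_x(s,1/N)\|\le3\delta,$$
which is the last line of (5). ∎
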